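\documentclass[11pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=2.7cm]{geometry}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{note}[theorem]{Note}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\ord}{\operatorname{ord}}

\begin{document}

\centerline{\Large\bf Mixed relations and the Lie-Scheffers Theorem}
\vskip 1cm
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
Grabowski and de Lucas proved that only Lie systems admit mixed superposition rules. We replace such a rule by an arbitrary time-independent relation, with any number of equations and constants, between the solutions of two systems, and we characterize the systems admitting one. In particular, this describes the systems with a partial superposition rule and shows that, for a primitive system, one equation or one constant already forces it to be a Lie system. For analytic or complete systems we deduce that, if any three distinct solutions are independent, then so are any finitely many. The only exceptions are the conformal Riccati systems. We also characterize the families of systems with a common time-dependent mixed superposition rule.
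\end{abstract}

\section{Introduction}

A {\it superposition rule} expresses the general solution of a system of first-order differential equations through finitely many particular solutions and some constants. By the Lie-Scheffers Theorem \cite{LS,CGM}, the systems having one, called {\it Lie systems}, are those whose right-hand sides generate a finite-dimensional Lie algebra. Global versions are studied in \cite{BM}. Grabowski and de Lucas \cite{GL} allowed the particular solutions to come from other systems and proved that these {\it mixed superposition rules} also exist only for Lie systems. Their theorem underlies the recent constructions in \cite{CCHL}.

All these results assume that the rule yields the general solution: in dimension $n$, it must have $n$ equations and $n$ constants. Often one knows much less, for instance one constant of motion or a formula with one free parameter. {\it Partial superposition rules}, which have fewer constants, appear in \cite{CGM,CGL12}. They exist for some systems that are not Lie systems, and we know of no characterization of them.

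Our aim is to remove this assumption. We consider any {\it mixed relation}
\begin{equation}\label{rel}
F(x(t),y(t))=0,\qquad \Psi(x(t),y(t))=k
\end{equation}
between the solutions of a system $X$ and those of an arbitrary system $Y$. It determines two invariant foliations $\cK\subset\cH$ on the space of $X$. Our main result, Theorem \ref{main}, says that $X$ is a Lie system along $\cH$ modulo $\cK$, and that conversely every pair with this property comes from a relation. The theorem of \cite{GL} is the case of $n$ constants. As in \cite{GL}, the smooth statement is local and holds around generic points.

If $X$ preserves no foliation, then every proper relation forces $X$ to be a Lie system. This leads to a test that involves a number of solutions independent of $n$ (Theorem \ref{four}). Let $X$ be analytic or complete, with any two distinct solutions independent. Then $X$ is a Lie system if and only if some four distinct solutions are dependent, and otherwise all finite families are independent. Three solutions suffice except for conformal Riccati systems. It follows that a $3$-transitive group generated by flows, on a connected manifold of dimension at least two, is infinitely transitive or a M\"obius group. We also answer the question about $t$-dependent common rules raised at the end of \cite{GL}.

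Two other lines of work are close to ours. The idea of transporting jets along chains comes from CR geometry \cite{Za}. Gaussier and Merker \cite{GM} used it to prove that nondegenerate analytic submanifolds of solutions have finite-dimensional symmetry groups. This essentially covers the analytic case of Corollary \ref{cor}(1) without constants. Theorem \ref{main} treats smooth relations, needs no nondegeneracy, and has a converse. Secondly, Freitag, Jaoui and Moosa \cite{FJM}, following \cite{FM}, proved by model theory that algebraic dependence among solutions of an algebraic differential equation is witnessed by three solutions, or by four in order one. Their result suggested Theorem \ref{four}, but the settings differ: our systems and relations need not be algebraic, and exceptions occur in every dimension. Multiply transitive {\it Lie} groups were classified by Tits \cite{Ti,Kr}. We do not use that classification.

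Section 2 fixes notation and Section 3 introduces mixed relations. Section 4 constructs the two foliations, and Section 5 proves the main theorem. Primitive systems and independence of solutions are treated in Section 6. Section 7 deals with the Riccati hierarchy and other applications, and Section 8 summarizes the results and their limits.

\section{Preliminaries}

All objects are real and smooth. A system $X$ on an $n$-dimensional manifold $M$ is a $t$-dependent vector field, and $V^X$ is the Lie algebra generated by the fields $X^t=X(t,\cdot)$. Thus $X$ is a Lie system when $\dim V^X<\infty$. If $Y$ is a system on $N$, the {\it direct product} $X\times Y$ is the system $(X^t(x),Y^t(y))$ on $M\times N$. The product of $m$ copies of $X$ is its {\it diagonal prolongation} to $M^m$.

For a Lie algebra $V$ of vector fields and $z=(x_1,\ldots,x_m)\in M^m$, put
$$V(z)=\{(\xi(x_1),\ldots,\xi(x_m)):\xi\in V\}.$$
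We call $V$ {\it transitive} if $V(x)=T_xM$ for all $x$. The order $\ord_w u$ of a function or vector field is the least order of a derivative not vanishing at $w$. We say that $u$ is {\it flat} at $w$ if there is no such derivative.

Foliations are regular and are identified with their tangent distributions. A foliation $\cF$ is {\it invariant} if brackets with the elements of $V^X$ preserve its sections. On a foliation chart $U$, this means that $X$ projects to $U/\cF$. The system is {\it primitive} if no open subset of $M$ carries an invariant foliation of dimension strictly between $0$ and $n$.

\begin{definition}
$X$ is a {\it Lie system along} an invariant foliation $\cF$ if the spaces $V^X|_L=\{\xi|_L:\xi\in V^X\}$, where $L$ runs over the leaves, have bounded finite dimension.
\end{definition}

The fields $\xi|_L$ need not be tangent to $L$. When $M$ is the only leaf, we recover Lie systems.

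Given any family of sections of a vector bundle, every nonempty open set contains a nonempty open subset over which the family spans a subbundle with a frame taken from the family. It suffices to work near a point of maximal rank. We call this {\it shrinking to constant rank}.

If $V$ is finite-dimensional and $f,\xi\in V$, the flow of $f$ satisfies
\begin{equation}\label{Ad}
(\exp kf)^*\xi=e^{k\ad f}\xi
\end{equation}
wherever it is defined.

\begin{lemma}\label{uc}
Let $M$ be connected, and let $V$ be transitive and finite-dimensional on a neighbourhood of each point. Then an element of $V$ that is flat at one point is zero.
\end{lemma}
\begin{proof}
The fields flat at $x$ form an ideal. By (\ref{Ad}) they vanish at the points $(\exp f)(x)$ with $f$ small, which fill a neighbourhood of $x$. So the set where a given field is flat is open and closed.
\end{proof}

\section{On the definition of mixed relations}

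We begin with three examples. Two solutions of $\dot x=A(t)x+b(t)$ on $\R^n$ produce the solutions
\begin{equation}\label{line}
x=x_{(1)}+k(x_{(2)}-x_{(1)}),\qquad k\in\R .
\end{equation}
Next, a linear system $\dot x=A(t)x$ and its adjoint $\dot y=-A(t)^Ty$ have the constant of motion $\langle x,y\rangle$. They also preserve the single equation $\langle x,y\rangle=1$. For $n>1$, none of these formulas gives the general solution. Finally, for any function $f$, the system
\begin{equation}\label{lift}
\dot u=f(t,u),\qquad \dot v=\frac{\partial f}{\partial u}(t,u)\,v
\end{equation}
has the solutions $(u_{(1)},kv_{(1)})$ whenever it has the solution $(u_{(1)},v_{(1)})$. In general it is not a Lie system. The following notion covers all these cases.

\begin{definition}
A {\it mixed relation} for $X$ consists of a system $Y$ on a manifold $N$, a submanifold $W\subset M\times N$ and a map $\kappa:W\to\R^c$, with $c\geq0$, such that:
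\begin{enumerate}
\item the projections $p:W\to M$ and $q:W\to N$ are submersions, not necessarily onto;
\item every field $X^t\times Y^t$ is tangent to $W$ and annihilates $\kappa$.
\end{enumerate}
Its {\it slices} are the submanifolds $W_y=p(q^{-1}(y))$ of $M$, and $s$ denotes their dimension. The relation is {\it proper} if $0<s<n$, or if $d\kappa$ does not vanish identically on $\ker dq$.
\end{definition}

In coordinates this is (\ref{rel}). Several auxiliary systems are included by taking their direct product. Properness excludes only relations that every system has: those with $s=0$, such as $x=y$ for $Y=X$, and those that place no condition on $x$.

A {\it partial mixed superposition rule with $s$ constants} is a submersion $x=\Phi(y;k)$, defined on an open subset of $N\times\R^s$ and immersive in $k$, such that $\Phi(y(t);k)$ solves $X$ whenever $y(t)$ solves $Y$. Locally, the set of pairs $(\Phi(y;k),y)$ with $\kappa=k$ is a mixed relation, which is proper if $s\geq1$. For $s=n$ we obtain the mixed superposition rules of \cite{GL}.

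\begin{note}\label{index}
In Sections 4 and 5 only the family of pairs $(X^t,Y^t)$ matters. The results therefore hold with $t$ ranging over an arbitrary index set.
\end{note}

\section{Mixed relations and invariant foliations}

Fix a mixed relation. Each element of $V^{X\times Y}$ has the form $\xi\times\eta$, and $\xi$ runs over all of $V^X$. Its restriction $\zeta$ to $W$ is tangent to $W$ and satisfies $\zeta\kappa=0$.

We use two charts on $W$. As $q$ is an immersion on the fibres of $p$, we can split the coordinates of $N$ as $y=(y',y'')$, with $y'=(y^1,\ldots,y^e)$, so that $(x,y')$ is a chart on $W$. In this chart put
$$
E_j=\partial/\partial y^j\quad(j\leq e),\qquad g(x,y')=(y'',\kappa).
$$
The second chart has the form $(y,\sigma^1,\ldots,\sigma^s)$, and in it we put $D_i=\partial/\partial\sigma^i$. The $E_j$ span $\ker dp$ and the $D_i$ span $\ker dq$.

Below, $W'$ is a nonempty open subset of $W$ and $U=p(W')$. We start from any such set and shrink it finitely many times. After each step we take $W'$ to be a box in the chart $(x,y')$.

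\begin{lemma}\label{kernel}
After shrinking $W'$, the spaces
$$
\cK_x=\{v\in T_xM:\ (v,0)\in T_{(x,y)}W\text{ and }d\kappa(v,0)=0\text{ for all }(x,y)\in W'\}
$$
form an invariant foliation on $U$. If $\bar x$ are coordinates on $U/\cK$, there are an integer $l$ and a matrix function $C$ on $W'$ such that
\begin{equation}\label{control}
(\xi\bar x)\circ p=C\cdot\big((j^l\eta)\circ q\big)\qquad\text{for all }\xi\times\eta\in V^{X\times Y},
\end{equation}
where $j^l\eta$ is the column of partial derivatives of $\eta$ of order at most $l$.
\end{lemma}

\begin{proof}
Shrink to constant rank for the covectors $d_xE^\alpha g^i$, where $\alpha$ runs over all multi-indices and $g^i$ over the components of $g$. We obtain a frame $d_x\varphi^1,\ldots,d_x\varphi^\rho$ of their span, in which each $\varphi^a$ is some $E^\alpha g^i$ with $|\alpha|\leq l$.

Each $E_jd_x\varphi^a$ is a combination of the $d_x\varphi^b$. By uniqueness for linear differential equations, the span does not depend on $y'$. Hence it has the frame $d\bar x^a$, where $\bar x^a=\varphi^a(x,y'_0)$. Now $v\in\cK_x$ means that $d_xg(x,y')v=0$ for all $y'$, which is equivalent to $d\bar x(v)=0$. So $\cK$ is a foliation. Complete $\bar x$ to a chart on $U$. Then $g$ depends only on $(\bar x,y')$, and $\partial\varphi/\partial\bar x$ is invertible.

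In the chart $(x,y')$ we have $\zeta=\xi+\sum_{i\leq e}(\eta^i\circ q)E_i$. Therefore every function $\psi$ on $W'$ satisfies
$$
\zeta(E_j\psi)=E_j(\zeta\psi)-\sum_{i\leq e}E_j(\eta^i\circ q)\,E_i\psi .
$$
Moreover $\zeta g=(\eta''\circ q,0)$. By induction on $|\alpha|$, the function $\zeta(E^\alpha g^i)$ is a linear combination of the entries of $(j^{|\alpha|}\eta)\circ q$. The coefficients are functions of $(\bar x,y')$ that do not depend on $\zeta$. Solving
$$
\zeta\varphi=\frac{\partial\varphi}{\partial\bar x}\,\xi\bar x+\sum_{i\leq e}(\eta^i\circ q)E_i\varphi
$$
for $\xi\bar x$ gives (\ref{control}). Its right-hand side depends only on $(\bar x,y')$ and its left-hand side only on $x$. So $\xi\bar x$ is a function of $\bar x$, and $\cK$ is invariant.
\end{proof}

\begin{lemma}\label{hull}
After shrinking $W'$, there is a smallest foliation $\cH$ on $U$ to which all slices of $W'$ are tangent. It is invariant and contains $\cK$. The fields $E_j,D_i$ and their iterated brackets span $\widehat\cH=dp^{-1}(\cH)$.
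\end{lemma}

\begin{proof}
Shrink to constant rank for these fields and brackets. They span an involutive distribution $\widehat\cH$ containing $\ker dp$, which is therefore the pull-back of a foliation $\cH$. The pull-back of any foliation tangent to the slices contains $\ker dp$ and $\ker dq$, so $\cH$ is the smallest one.

Brackets with $\zeta$ preserve the sections of $\ker dp$ and of $\ker dq$. By the Jacobi identity they preserve those of $\widehat\cH$, so $\cH$ is invariant. Finally, $\cK_x\subset T_xW_y\subset\cH_x$.
\end{proof}

\begin{definition}
We call $\cK$ the {\it kernel} and $\cH$ the {\it hull} of the relation on $W'$. The relation is {\it nondegenerate} there if $\cK=0$ and $\cH=TU$.
\end{definition}

\begin{note}\label{cases}
Further shrinking does not change $\cK$ or $\cH$. A partial mixed superposition rule has $\cK=0$, since $y$ and $k$ determine $x$. If $s=n$, then $\cH=TU$. In particular, mixed superposition rules are nondegenerate. For a proper relation we can choose $W'$ so that $\cK\neq TU$ and $\cH\neq0$. Indeed, $\dim\cK\leq s\leq\dim\cH$, and $\cK=TU$ forces $d\kappa$ to vanish on $\ker dq$.
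\end{note}

\section{Characterization of systems possessing a mixed relation}

The first lemma shows that a zero of high order spreads along both fibrations of $W$.

\begin{lemma}\label{prop}
After shrinking $W'$, there is an integer $r$ with the following property. If $\xi\in V^X$, $u=(\xi\bar x)\circ p$, and $w,w'$ lie on an integral arc in $W'$ of some $E_j$ or $D_i$, then $\ord_{w'}u\geq\ord_wu-r$.
\end{lemma}

\begin{proof}
Along $E_j$ the order is constant, because $p$ is a submersion and $p(w)=p(w')$.

For each $i$, shrink to constant rank for the rows of $C,D_iC,D_i^2C,\ldots$ For $r$ large enough, we get $D_i^rC=\sum_{j<r}B_{ij}D_i^jC$ with smooth matrices $B_{ij}$. Since $D_i$ annihilates $(j^l\eta)\circ q$, formula (\ref{control}) yields
$$
D_i^ru=\sum_{j<r}B_{ij}D_i^ju .
$$
Thus $\mathbf u=(u,D_iu,\ldots,D_i^{r-1}u)$ satisfies a linear system $D_i\mathbf u=A\mathbf u$ on $W'$.

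Suppose that $\ord_wu\geq\nu+r$. The partial derivatives of $\mathbf u$ of order less than $\nu$ in the chart $(y,\sigma)$ vanish at $w$. Along the arc they satisfy a homogeneous linear system, so they vanish at $w'$.
\end{proof}

The second lemma is a uniform version of Chow's theorem. The argument is Krener's \cite{Kre}.

\begin{lemma}\label{chain}
Let $h$ be the rank of $\widehat\cH$. Every $w_0\in W'$ has a neighbourhood in which any two points of one plaque of $\widehat\cH$ are joined by at most $2h$ integral arcs of the fields $E_j,D_i$. The arcs lie in $W'$.
\end{lemma}

\begin{proof}
Consider compositions $\theta_\tau=\exp(\tau_aA_a)\circ\cdots\circ\exp(\tau_1A_1)$ of flows in $W'$ of these fields. Choose one, with $a$ maximal, for which $\tau\mapsto\theta_\tau(w_0)$ has rank $a$ at some $\tau^0$. Near $\tau^0$ its image is an $a$-dimensional submanifold $S$ of a leaf.

If $a<h$, some $E_j$ or $D_i$ is not everywhere tangent to $S$, since otherwise all brackets would be. Appending its flow raises the rank. Hence $a=h$.

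The map $\Theta(\tau,w)=\theta_{\tau^0}^{-1}(\theta_\tau(w))$ satisfies $\Theta(\tau^0,w)=w$. For $(\tau,w)$ near $(\tau^0,w_0)$, it takes values in the plaque of $w$ and has rank $h$ in $\tau$. The inverse function theorem with parameter $w$ gives the claim.
\end{proof}

We can now prove the main result.

\begin{theorem}\label{main}{\bf (The Lie-Scheffers Theorem for mixed relations)}
\begin{enumerate}
\item[(a)] Let $(Y,W,\kappa)$ be a mixed relation for $X$. Every nonempty open subset of $W$ contains a nonempty open subset $W'$ such that, with $U=p(W')$, the projection of $X$ to $U/\cK$ is a Lie system along $\cH/\cK$.
\item[(b)] Conversely, let $\cK\subsetneq\cH$ be invariant foliations on a chart $U$ adapted to both. Suppose that the projection $\bar X$ of $X$ to $U/\cK$ is a Lie system along $\cH/\cK$. Then, over a smaller open set, $\cK$ and $\cH$ are the kernel and the hull of a proper mixed relation. It comes from a partial superposition rule for $\bar X$ with $\dim\cH-\dim\cK$ constants, in terms of finitely many solutions of $\bar X$ lying on a common leaf.
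\end{enumerate}
\end{theorem}

\begin{proof}
(a) Apply Lemmas \ref{kernel}, \ref{hull} and \ref{prop}. Then pass to a box inside the neighbourhood of Lemma \ref{chain}, with the coordinates $x$ adapted to $\cK$ and $\cH$. The plaques of $\widehat\cH$ in this box are the preimages of the leaves of $\cH/\cK$.

Let $\bar\xi$ be the projection of $\xi\in V^X$. Suppose that it has order greater than $2hr$ at a point of a leaf $L$ of $\cH/\cK$. Then $u=(\xi\bar x)\circ p$ has order greater than $2hr$ at a point $w$ above it. Every point of the plaque of $w$ is reached from $w$ by at most $2h$ arcs, and each arc lowers the order by at most $r$. So $u$ vanishes on this plaque, and $\bar\xi|_L=0$.

Consequently $\bar\xi|_L$ is determined linearly by the $2hr$-jet of $\bar\xi$ at one point, and
$$\dim V^{\bar X}|_L\leq n\binom{n+2hr}{n}.$$

(b) We adapt the construction of superposition rules in \cite{CGM}. Use coordinates $(a,b)$ on $U/\cK$ in which the leaves are $L_b=\{b=\text{const}\}$. The elements of $V=V^{\bar X}$ have the form $\xi_1(a,b)\partial_a+\xi_2(b)\partial_b$.

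Let $d=\max_b\dim V|_{L_b}$ be attained at $b^0$. Choose $a_1^0,\ldots,a_m^0$, with $m\geq1$, such that evaluation at the points $(a_i^0,b^0)$ is injective on $V|_{L_{b^0}}$. The algebra $V$ acts on the space $N$ of tuples $(a_1,\ldots,a_m,b)$ and on the space $N^+$ of tuples $(a_0,a_1,\ldots,a_m,b)$. Its rank on $N^+$ is at most $d$ everywhere. Its rank on $N$ is at least $d$ near $(a_1^0,\ldots,a_m^0,b^0)$.

Above this neighbourhood, $V$ therefore spans an involutive distribution of rank $d$ on $N^+$ that contains no nonzero vector in the $a_0$-directions. By the Frobenius theorem, it has local first integrals $\Psi$ with $\partial\Psi/\partial a_0$ invertible. Solving $\Psi=k$ gives the rule
$$(a_0,b)=\big(\phi(a_1,\ldots,a_m,b;k),\,b\big).$$
Its kernel is zero and its slices are open in the leaves $L_b$. Its pull-back to $U$ is a proper relation with kernel $\cK$ and hull $\cH$.
\end{proof}

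In the next statement, ``locally'' means on some nonempty open subset of $M$.

\begin{corollary}\label{cor}
Let $X$ be any system.
\begin{enumerate}
\item $X$ admits a nondegenerate mixed relation if and only if it is locally a Lie system.
\item For $1\leq s\leq n$, $X$ admits a partial mixed superposition rule with at least $s$ constants if and only if it is locally a Lie system along an invariant foliation of dimension at least $s$. It then admits such a rule in terms of its own solutions.
\item Some product $X\times Y$ has a local $t$-independent constant of motion that depends on $x$ if and only if $X$ locally projects onto a Lie system on a manifold of positive dimension.
\item If $X$ is primitive, it admits a proper mixed relation if and only if it is locally a Lie system.
\end{enumerate}
If $X$ is analytic and $M$ is connected, the word ``locally'' can be dropped in (1) and (4).
\end{corollary}

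\begin{proof}
Combine Theorem \ref{main} with Note \ref{cases}. In (2) we have $\cK=0$ and $\dim\cH\geq s$. In (3) we have $\cH=TU$ and $\cK\neq TU$. In (4), primitivity turns $\cK\neq TU$ and $\cH\neq0$ into nondegeneracy. For analytic $X$ on a connected manifold, restriction of $V^X$ to an open set is injective.
\end{proof}

\begin{note}
The extended Lie-Scheffers Theorem of \cite{GL} is the case $s=n$ of (2). System (\ref{lift}) shows that the hull cannot be ignored: it is a Lie system along the lines $u=\text{const}$, but in general not a Lie system. The inequality $\dim V^X\leq\dim N$, proved in \cite{GL} for $s=n$, fails for smaller $s$. For the nondegenerate rule (\ref{line}), $\dim N=2n$, while $\dim V^X$ can equal $n(n+1)$.
\end{note}

\section{Relations among the solutions of one system}

We now ask how many solutions are needed to detect a relation. A special role is played by the {\it conformal Riccati systems} on $\R^n$,
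\begin{equation}\label{conf}
\dot x=a(t)+\lambda(t)x+R(t)x+2\langle b(t),x\rangle x-|x|^2b(t),\qquad R(t)^T=-R(t).
\end{equation}
The vector fields of this form constitute the {\it conformal algebra}, isomorphic to $\mathfrak{so}(n+1,1)$. For $n=1$, (\ref{conf}) is the Riccati equation.

\begin{lemma}\label{three}
Let $V$ be a finite-dimensional transitive Lie algebra of vector fields on a connected manifold $M$.
\begin{enumerate}
\item[(a)] There is an embedded arc $\gamma$ such that every element of $V$ vanishing at three distinct points of $\gamma$ vanishes on $\gamma$.
\item[(b)] If $V(z)=T_zM^3$ for all triples $z$ of distinct points, then $V$ is the conformal algebra in suitable coordinates around each point.
\end{enumerate}
\end{lemma}

\begin{proof}
For $f\in V$ with $f(x_0)\neq0$, put $\gamma(k)=(\exp kf)(x_0)$ for small $k$. By (\ref{Ad}), the value $\xi(\gamma(k))$ is the image under a linear isomorphism, independent of $\xi$, of
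$$P_\xi(k)=(e^{k\ad f}\xi)(x_0).$$
We distinguish three cases.

If $V$ has a nonzero abelian ideal, choose $f$ in it. Then $(\ad f)^2=0$, so $P_\xi$ has degree at most one, and two points suffice in (a).

If $V$ is compact semisimple, an invariant scalar product on $V$ induces one on each quotient $T_xM$. The elements of $V$ are Killing fields of the resulting metric. Take for $\gamma$ a short geodesic. A Killing field restricts to a Jacobi field on it, so two points again suffice. In both of these cases the hypothesis of (b) fails.

Otherwise $V$ is semisimple and noncompact. Take a restricted root decomposition $V=V_0\oplus\bigoplus_\alpha V_\alpha$, with $V_0=\mathfrak a\oplus\mathfrak m$ \cite[Ch.~VI]{Kn}. Let $\theta$ be a root of maximal length and $0\neq f\in V_\theta$. If $\alpha$ is a root or zero, then $|\alpha+2\theta|>|\theta|$ unless $\alpha=-\theta$. Hence $(\ad f)^2V\subset V_\theta$. As $V_\theta$ is abelian, $(\ad f)^3=0$. So $P_\xi$ has degree at most two, which proves (a).

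Under the hypothesis of (b), every $T_{x_0}M$-valued polynomial of degree at most two is some $P_\xi$. Looking at the coefficient of $k^2$, we find $V_\theta(x_0)=T_{x_0}M$. Thus there are coordinates near $x_0$ in which $\partial_1,\ldots,\partial_n\in V_\theta$. A field in $V$ that commutes with them is constant in these coordinates, so by Lemma \ref{uc} it lies in their span. In particular, they form a basis of $V_\theta$.

If $\alpha\neq\theta$ is a root with $\langle\alpha,\theta\rangle\geq0$, then $|\alpha+\theta|>|\theta|$ and $V_\alpha$ commutes with $V_\theta$, which is impossible. Since roots come in opposite pairs, $V=V_\theta\oplus V_0\oplus V_{-\theta}$, and $\dim V_{-\theta}=n$.

Choose $H\in\mathfrak a$ with $\theta(H)=-1$. Then $[H,\partial_i]=-\partial_i$, so $H=\sum x^i\partial_i$ after a translation of the coordinates. Taking brackets with the $\partial_i$ and with $H$ shows that $V_0$ consists of linear fields and $V_{-\theta}$ of homogeneous quadratic ones. On $V_\theta$, the algebra $\mathfrak a$ acts by scalars and $\mathfrak m$ preserves a scalar product. After a linear change of coordinates, $V_0\subset\R H\oplus\mathfrak{so}(n)$.

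A homogeneous quadratic field whose partial derivatives lie in $\R H\oplus\mathfrak{so}(n)$ is determined by its divergence, because Euclidean Killing fields are affine. Such fields are therefore exactly the fields $2\langle b,x\rangle x-|x|^2b$. By dimension, $V_{-\theta}$ contains them all. Together with the translations they generate the conformal algebra, which thus equals $V$. By (\ref{Ad}), compositions of flows carry this description to every point of $M$.
\end{proof}

\begin{theorem}\label{prim}
For a nonzero primitive analytic system $X$ on a connected manifold, the following are equivalent:
\begin{enumerate}
\item $X$ is a Lie system;
\item $X$ admits a proper mixed relation;
\item $X$ admits a partial superposition rule with one constant, whose auxiliary system is the diagonal prolongation of $X$ restricted to an invariant submanifold of $M^3$.
\end{enumerate}
In (3), $M^3$ cannot be replaced by $M^2$, in any dimension.
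\end{theorem}

\begin{proof}
Clearly (3) implies (2), and (2) implies (1) by Corollary \ref{cor}.

Assume (1). By primitivity, $V=V^X$ is transitive on some connected open set. Take there the arc $\gamma$ of Lemma \ref{three} and a triple $y_0$ of distinct points on it. Choose $\xi_1,\ldots,\xi_d\in V$ whose values form a basis of $V(y_0)$, and let $g_\tau=\exp(\tau_1\xi_1)\circ\cdots\circ\exp(\tau_d\xi_d)$. For small $\tau$, the points $g_\tau y_0$ parametrize a piece $N$ of the orbit of $y_0$. Define
$$\Phi(g_\tau y_0;k)=g_\tau\gamma(k).$$
The fields vanishing at $y_0$ vanish at $\gamma(k)$, so the orbit of $(\gamma(k),y_0)$ in $M^4$ also has dimension $d$. The graph of $\Phi(\cdot\,;k)$ is open in this orbit, hence invariant. The map $\Phi$ is immersive in $k$, and it is a submersion because $V$ is transitive. This proves (3).

For the last assertion, let $X$ generate the conformal algebra. A rule using a pair $y$ of solutions would force every field vanishing at both points of $y$ to vanish on the arc $\Phi(y;\cdot)$. But a suitable conjugate of the dilation field vanishes at both points and has only isolated zeros.
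\end{proof}

For the rest of this section, $M$ is connected and $X$ is either analytic or {\it complete}, meaning that every $X^t$ is complete. In the analytic case put $V=V^X$. In the complete case, let $G$ be the group generated by the flows of the $X^t$, and let $V$ be the Lie algebra generated by the fields $g_*X^t$, $g\in G$. If $X$ is a Lie system, then $V=V^X$ by (\ref{Ad}).

By the theorems of Nagano \cite{Na} and Sussmann \cite{Su}, respectively, $M^m$ is partitioned into connected immersed submanifolds, the {\it orbits}, whose tangent space at each point $z$ is $V(z)$. In the complete case they are the orbits of $G$. An $m$-tuple of solutions never leaves its orbit.

\begin{definition}
The points $x_1,\ldots,x_m$, or the solutions issuing from them, are {\it independent} if the orbit of $(x_1,\ldots,x_m)$ is open. Otherwise they are {\it dependent}.
\end{definition}

Thus dependent solutions are confined to a $t$-independent submanifold of positive codimension.

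\begin{theorem}\label{four}
Let $X$ be analytic or complete, and suppose that any two distinct points are independent.
\begin{enumerate}
\item[(a)] If $X$ is not a Lie system, every finite family of distinct points is independent.
\item[(b)] If $X$ is a Lie system, some four distinct points are dependent. Some three distinct points are dependent unless $V^X$ is the conformal algebra around each point.
\end{enumerate}
Hence, for every analytic or complete system, independence of all quadruples of distinct solutions implies independence of all finite families of distinct solutions. Independence of all triples implies the same, unless the system is a conformal Riccati system around each point.
\end{theorem}

\begin{proof}
The hypothesis makes $V$ transitive, so (b) follows from Lemma \ref{three}.

For (a) we make two observations. First, $V$ is primitive. Indeed, if a chart had an invariant foliation with leaves $b=\text{const}$ of intermediate dimension, then each $\xi b$ would take equal values at two points of one leaf, and these points would be dependent.

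Second, $V|_U$ is infinite-dimensional for every nonempty open $U$. This is clear in the analytic case. In the complete case, $G$ is transitive on $M$ and preserves $V$. If $V|_U$ were finite-dimensional, Lemma \ref{uc} would apply and make $V\to V|_U$ injective, so $X$ would be a Lie system.

Suppose now that $x_1,\ldots,x_m$ is a dependent family of distinct points with $m$ minimal. Then $m\geq3$, and any $m-1$ of these points are independent. Let $W$ be a small piece of their orbit. Regard the last point as $x$ and the others as $y$. Then $W$ is a mixed relation for the family $V$ (see Note \ref{index}), with $c=0$ and $s<n$. If $s>0$, it is proper, and Corollary \ref{cor}(4) contradicts the two observations.

So $s=0$, and $W$ is a graph $z_m=f(z_1,\ldots,z_{m-1})$. By minimality of $m$, every partial differential $\partial_if$ is invertible. In coordinates, tangency to $W$ reads
\begin{equation}\label{tang}
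\xi\big(f(z_1,\ldots,z_{m-1})\big)=\sum_{i=1}^{m-1}\partial_if\cdot\xi(z_i),\qquad\xi\in V.
\end{equation}
Let $B\subset V$ consist of the fields that have order at least two at $x_1$ and vanish at $x_2,\ldots,x_{m-1}$. It has finite codimension. Consider the local diffeomorphism $\chi(z)=f(x_1,z,x_3,\ldots,x_{m-1})$, which sends $x_2$ to $x_m$. For $\xi\in B$, equation (\ref{tang}) and its derivative with respect to $z_1$ give
$$
\xi(\chi(z))=\partial_2f\cdot\xi(z),\qquad D\xi(\chi(z))\circ\partial_1f=\partial_1\partial_2f\cdot\xi(z).
$$
Eliminating $\xi(z)$, we obtain a linear system $D\xi(x)=\Lambda(x)\xi(x)$ on a ball $U$ around $x_m$, with $\Lambda$ and $U$ independent of $\xi$. Also $\xi(x_m)=0$. Hence every element of $B$ vanishes on $U$, and $V|_U$ is finite-dimensional. This is a contradiction.
\end{proof}

The exception does occur. If (\ref{conf}) generates the conformal algebra, any three distinct points are independent, because the M\"obius group is $3$-transitive. Any four are dependent, because their cross-ratio is invariant.

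\begin{corollary}\label{group}
Let $G$ be a group generated by the flows of a family of complete vector fields on a connected manifold $M$ of dimension $n\geq2$. If $G$ is $3$-transitive, then either it is $m$-transitive for every $m$, or $M\cong S^n$ and $G$ is the identity component of the M\"obius group.
\end{corollary}

\begin{proof}
The proof of Theorem \ref{four} applies to the generating family. In case (a), all orbits in the connected manifold of $m$-tuples of distinct points are open, so there is only one.

In case (b), the generators span a Lie algebra that is locally the conformal algebra. A finite-dimensional Lie algebra generated by complete vector fields integrates to a Lie group action \cite{Pa}, so $G$ is a connected Lie group. Sending each point to its isotropy algebra gives an equivariant map from $M$ onto the sphere $S^n$ of proper parabolic subalgebras of $\mathfrak{so}(n+1,1)$. An equivariant map between homogeneous spaces of equal dimension is a covering, and $S^n$ is simply connected.
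\end{proof}

\section{The Riccati hierarchy and other applications}

The substitution $y=\dot x/x$ turns the equation $x^{(n+1)}=-\sum_{l=0}^nb_l(t)x^{(l)}$ into the $n$-th member of the Riccati hierarchy. As a first-order system on $\R^n$, this member is the projectivization of the linear equation. In \cite{GL} it is recognized as a Lie system through a rule with $n+1$ solutions and $n$ constants. For generic coefficients, it generates the projective algebra $\mathfrak{sl}(n+1,\R)$.

By Corollary \ref{cor}(1), the formula
$$
y=\frac{\dot x_{(1)}+k\dot x_{(2)}}{x_{(1)}+kx_{(2)}}
$$
already suffices, for every $n$. Its slices are projective lines in all directions, so it is nondegenerate. For $n\geq2$ and generic coefficients, any two distinct points are independent and three collinear ones are not. Hence triples cannot be replaced by pairs in Theorem \ref{four}.

The dependent solutions in Theorem \ref{four} may be in special position. For constants of motion, which concern generic solutions, the optimal number is different, and the Riccati hierarchy attains it. An algebraic counterpart appears in \cite{FM}.

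\begin{proposition}
If some product $X\times Y$ has a $t$-independent constant of motion that depends on $x$, then the diagonal prolongation of $X$ to $M^{n+3}$ has a nonconstant local $t$-independent constant of motion. The number $n+3$ is optimal for every $n$.
\end{proposition}

\begin{proof}
By Corollary \ref{cor}(3), $X$ locally projects onto a Lie system. Choose such a projection with target of least dimension $\rho\geq1$. It is then primitive. If it is zero, there is nothing to prove. Otherwise we may assume that its algebra $\mathfrak g$ is transitive on a connected manifold. The isotropy algebra $\mathfrak h$ of a point is maximal and contains no nonzero ideal of $\mathfrak g$.

We recall the proof of the classical bound $\dim\mathfrak g\leq\rho(\rho+2)$. A nonzero abelian ideal is complementary to $\mathfrak h$, and $\mathfrak h$ acts faithfully on it. In that case $\dim\mathfrak g\leq\rho+\rho^2$. If $\mathfrak g$ is semisimple, let $\mathfrak h_1\subset\mathfrak h$ consist of the fields of order at least two. For $\xi\in\mathfrak h_1$ and $\xi'\in\mathfrak h$, the operator $\ad\xi\,\ad\xi'$ raises orders, so it is nilpotent by Lemma \ref{uc}. Thus $\mathfrak h_1$ is Killing-orthogonal to $\mathfrak h$, and $\dim\mathfrak h_1\leq\rho$. Since $\dim\mathfrak h/\mathfrak h_1\leq\rho^2$, the bound follows.

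On $n+3$ copies of the target, $\mathfrak g$ therefore has rank less than $\rho(n+3)$. The Frobenius theorem gives a nonconstant first integral near a point of maximal rank, and we pull it back to $M^{n+3}$.

For a generic member of the Riccati hierarchy, $(n+2)$-tuples in general position have open orbits. So there is no such integral on $M^{n+2}$.
\end{proof}

Our results also rule out relations. The first Painlev\'e equation $\dot x=v$, $\dot v=6x^2+t$ has the Hamiltonian $H-tx$, where $H=v^2/2-2x^3$. We have
$$
\{x,H\}=v,\quad\{v,H\}=6x^2,\quad\{x^2,H\}=2xv,\quad\{xv,H\}=v^2+6x^3 .
$$
So $V^X$ contains the Hamiltonian fields of $x,v,x^2,xv,v^2,x^3$, and these generate all polynomial Hamiltonian fields. Any two distinct points are independent, so $X$ is primitive. By Theorem \ref{prim}, it has no proper mixed relation with any system. The theorem of \cite{GL} excludes only formulas for its general solution.

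Finally, we answer the question in the last section of \cite{GL}. A {\it common $t$-dependent mixed superposition rule} for a family $\{X_\lambda\}$ consists of systems $Y_\lambda$ on one manifold $N$ and a map $\Phi(t,y;k)$, locally invertible in $k\in\R^n$. We require that $\Phi(t,y(t);k)$ solve $X_\lambda$ whenever $y(t)$ solves $Y_\lambda$. If each $Y_\lambda$ is a diagonal prolongation of $X_\lambda$, this is a common $t$-dependent superposition rule in the sense of \cite{CGL10}.

\begin{proposition}
Fix a member $X_0$ of the family. The following conditions, each understood on some open subset of $\R\times M$, are equivalent:
\begin{enumerate}
\item the family has a common $t$-dependent mixed superposition rule;
\item for the local flow $\varphi_t$ of $X_0$ from some initial time, the fields $\varphi_t^*(X^t_\lambda-X_0^t)$, for all $\lambda$ and $t$, generate a finite-dimensional Lie algebra;
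\item the family has a common $t$-dependent superposition rule.
\end{enumerate}
\end{proposition}

\begin{proof}
Assume (1), and let $\psi_t$ be the local flow of $Y_0$. The change of variables $x=\varphi_t(\tilde x)$, $y=\psi_t(\tilde y)$ turns $X_\lambda$ into $\tilde X_\lambda^t=\varphi_t^*(X_\lambda^t-X_0^t)$, and similarly for $Y_\lambda$. The rule becomes
$$\tilde\Phi(t,\tilde y;k)=\varphi_t^{-1}\Phi(t,\psi_t(\tilde y);k).$$
Since $\tilde X_0=0$ and $\tilde Y_0=0$, the map $\tilde\Phi$ does not depend on $t$. It is thus a nondegenerate relation for the family indexed by $(\lambda,t)$. Theorem \ref{main}(a) and Note \ref{index} give (2).

Given (2), Theorem \ref{main}(b) supplies one superposition rule for all the $\tilde X_\lambda$. Undoing the change of variables gives (3). Clearly (3) implies (1).
\end{proof}

\section{Conclusions and Outlook}

The extended Lie-Scheffers Theorem is the extreme case of a statement valid for any number of equations and constants: mixed relations correspond to pairs of invariant foliations between which the system is of Lie type. For primitive systems, every proper relation is as restrictive as a full superposition rule. For analytic or complete systems, dependence among solutions is always witnessed by four of them, and by three outside the conformal Riccati case.

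Some questions remain. In the smooth category, Theorem \ref{main} describes only a neighbourhood of a generic point, and we have not treated the points where the rank of the kernel or the hull changes. We do not know whether Theorem \ref{four} extends to smooth systems that are not complete. Finally, the dimension bound in the proof of Theorem \ref{main} is crude, and it would be useful to find the optimal substitute for Lie's condition when $s<n$.

\end{document}
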